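\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\title{Diffusion limits and optimal scaling of the random walk Metropolis algorithm on curved ridges}
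\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random walk Metropolis algorithm with step size $h$ for densities that concentrate at scale $\eps$ around a submanifold of $\R^d$ of codimension $m$. For $h$ of order $\eps$ we prove the diffusion limit on curved manifolds that was conjectured by Beskos, Roberts, Thiery and Pillai. The target needs no differentiability. For Gibbs densities we extend the limit to all $\eps\ll h\ll1$. If all other critical points of the potential are strict saddles, we also find the exact asymptotics of the spectral gap for every step size from order $\eps$ to order one. The best possible gap is of order $\eps^{\min\{m,2\}}$, and the optimal acceptance rate tends to zero if and only if $m\le2$.
\end{abstract}

\section{Introduction}

Let $(\pi_\eps)_{\eps>0}$ be probability densities on $\R^d$ whose mass lies within a distance of order $\eps$ of a submanifold $M$ of codimension $m$. The main example is
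\begin{equation}\label{eq:gibbs}
\pi_\eps(z)\propto\pi_0(z)\exp\big(-U(z)/\eps^2\big),\qquad U\ge0,\quad M=\{U=0\}.
\end{equation}
The random walk Metropolis algorithm samples from $\pi_\eps$ by proposing Gaussian steps of size $h$. We ask how it travels along $M$ as $\eps\to0$, and which $h$ makes it travel fastest.

The question has three sources.
\begin{itemize}
\item Beskos, Roberts, Thiery and Pillai \cite{BRTP} call such densities \emph{ridged}. For linear $M$ and $h$ proportional to $\eps$ they proved that the chain converges to a diffusion on $M$. They left the case of curved $M$ as a conjecture, which to our knowledge has remained open.
\item A posterior distribution has the form \eqref{eq:gibbs} when the noise is small and the data determine only $m$ functions of the parameter \cite{AGT}. These functions are usually nonlinear, so that $M$ is curved. In practice $h$ is tuned to the acceptance rate $0.234$ of \cite{RGG}, which was derived for product targets in high dimension.
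\item Hwang \cite{Hwang} identified the limit of the measures \eqref{eq:gibbs}. Hasenpflug, Rudolf and Sprungk \cite{HRS} obtained Wasserstein rates by a coupling in a tubular neighbourhood of $M$. It is natural to look for the dynamical counterpart of these results.
\end{itemize}

We work under two sets of hypotheses. Assumption~\ref{ass:ridge} asks only that $\pi_\eps$, magnified by $1/\eps$ in the normal directions, converges locally uniformly to a positive profile. The manifold may be non-compact and the profile need not be Gaussian. Assumption~\ref{ass:gibbs} describes the densities \eqref{eq:gibbs} with compact $M$. For spectral gaps we add a saddle condition, which excludes traps away from $M$.

Our first result, Theorem~\ref{thm:diff}, proves the conjecture. For $h=\ell\eps$, the chain accelerated by $\eps^{-2}$ converges to the diffusion on $M$ with generator
\begin{equation}\label{eq:gen}
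f\mapsto\frac1{2\rho}\Div_M\big(\rho\,\ell^2a(\cdot,\ell)\,\nabla_Mf\big).
\end{equation}
Here $\rho$ is the density of the limit of $\pi_\eps$, and $a(x,\ell)$ is the acceptance rate in the normal space at $x$. For \eqref{eq:gibbs} a diffusion limit holds in the whole range $\eps\ll h\ll1$ as well. This includes $h\gg\sqrt\eps$, where a tangential step misses the ridge because of curvature. In Theorem~\ref{thm:gap} we determine the spectral gap with its constant, and in Theorem~\ref{thm:opt} we deduce that
\begin{equation}\label{eq:best}
\sup_{h>0}\gap(\eps,h)\sim c_*\,\eps^{\min\{m,2\}}
\end{equation}
for an identified constant $c_*\in(0,\infty)$.

The proofs build on the idea of \cite{HRS}: slide the mass of a tubular neighbourhood along its normal slices onto $M$, evaluate each slice by Laplace's method, and treat the remaining mass crudely. We apply it to the joint law of two consecutive states. In slice coordinates at both ends of a step, this law has an explicit limit in which the extrinsic curvature does not appear. The limit is even in the tangential increment, and this symmetry determines the limiting Dirichlet form. For the spectral gap we add a second transport, which moves the mass outside the tube one step downhill.

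Section~\ref{sec:prel} introduces the chain and the geometry. Section~\ref{sec:main} states the results, discusses the saddle condition, gives examples, reviews related work and proves the theorems. The auxiliary estimates are proved in the appendix.

\section{Preliminaries}\label{sec:prel}

All limits are taken as $\eps\to0$, possibly along a sequence, and $h=h_\eps$ may depend on $\eps$. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $\eps$.

\subsection{The Metropolis chain}

Let $F\colon[0,\infty)\to[0,1]$ be continuous and nondecreasing, with $F(1)>0$ and $F(r)=rF(1/r)$ for $r>0$. Examples are the Metropolis rule $\min\{1,r\}$ and Barker's rule $r/(1+r)$. The function $g(r,r'):=rF(r'/r)$, with $g(0,r'):=0$, is continuous, symmetric and homogeneous of degree one. It satisfies
\begin{equation}\label{eq:g}
F(1)\min\{r,r'\}\le g(r,r')\le\min\{r,r'\}\le\sqrt{rr'}.
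\end{equation}
Let $q_h$ be the density of $\mathcal N(0,h^2I_d)$. From the state $z$, the chain $(Z_n)_{n\ge0}$ proposes $z'$ with density $q_h(z'-z)$. It moves there with probability $F(\pi_\eps(z')/\pi_\eps(z))$ and stays at $z$ otherwise. Its transition operator $P_\eps$ is self-adjoint on $L^2(\pi_\eps)$. We define the \emph{flux} and the Dirichlet form by
\[
J_\eps(z,z'):=q_h(z-z')\,g\big(\pi_\eps(z),\pi_\eps(z')\big),\qquad
\cE_\eps(f):=\frac12\iint\big(f(z)-f(z')\big)^2J_\eps(z,z')\d z\d z'.
\]
Then $\cE_\eps(f)=\langle f,(I-P_\eps)f\rangle_{L^2(\pi_\eps)}$. The spectral gap and the acceptance rate are
\[
\gap(\eps,h):=\inf_f\frac{\cE_\eps(f)}{\Var_{\pi_\eps}(f)},\qquad \acc(\eps,h):=\iint J_\eps(z,z')\d z\d z',
\]
where the infimum is over non-constant $f\in L^2(\pi_\eps)$.

\subsection{Manifold framework}

Throughout, $M$ is a connected smooth embedded submanifold of $\R^d$ without boundary, which is closed as a subset of $\R^d$. Its dimension is $k\ge1$ and its codimension is $m=d-k\ge1$. We write $\d x$ for its volume measure, and $\nabla$, $\Div$ for the Riemannian gradient and divergence when they act on $M$. The normal bundle
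\[
NM:=\{(x,u):x\in M,\ u\perp T_xM\}
\]
carries the measure $\d x\d u$. Functions on $M$ are regarded as functions on $NM$ that do not depend on $u$.

Let $\Pi\colon\R^d\to M$ be a measurable choice of a nearest point, and put $\Psi_\eps(x,u):=x+\eps u$. Let $\cK\subset NM$ be compact. For small $\eps$, the tubular neighbourhood theorem shows that $\Psi_\eps$ is a diffeomorphism near $\cK$, with $\Pi(x+\eps u)=x$. Its Jacobian on $\cK$ is $\eps^m(1+O(\eps))$, see \cite{Weyl}.

A \emph{chart} consists of a local parametrization $s\mapsto x(s)$ of $M$ and a smooth $d\times m$ matrix $E(s)$ whose columns form an orthonormal basis of the normal space at $x(s)$. The metric is $G(s):=Dx(s)^\top Dx(s)$. In a chart we identify $(s,y)\in\R^k\times\R^m$ with $(x(s),E(s)y)\in NM$.

\section{Scaling limits}\label{sec:main}

\subsection{Main results and assumptions}

\begin{ass}\label{ass:ridge}
The functions $p_\eps:=\eps^m\pi_\eps\circ\Psi_\eps$ converge locally uniformly on $NM$ to a continuous, strictly positive probability density $p$. The marginal $\rho(x):=\int p(x,u)\d u$ is continuous.
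\end{ass}

Put $\mu(\mathrm dx):=\rho(x)\d x$. Since $p$ has total mass one,
\begin{equation}\label{eq:mass}
\sup_{\cK\ \mathrm{compact}}\ \liminf_{\eps\to0}\ \pi_\eps\big(\Psi_\eps(\cK)\big)=1.
\end{equation}
In particular $\pi_\eps$ converges weakly to $\mu$.

\begin{ass}\label{ass:gibbs}
The densities are given by \eqref{eq:gibbs}, with $U\in C^2(\R^d)$ and $0<\pi_0\in C^1(\R^d)$, and the following conditions hold.
\begin{itemize}
\item[(H)] \emph{Hessian condition:} The manifold $M=\{U=0\}$ is compact. For each $x\in M$, the restriction $H(x)$ of $\nabla^2U(x)$ to the normal space is positive definite.
\item[(T)] \emph{Tail condition:} There is $C_1$ such that for $|z|\ge C_1$,
\[
|z|+|\log\pi_0(z)|\le C_1U(z),\qquad 1+\|\nabla^2U(z)\|+|\nabla\log\pi_0(z)|\le C_1|\nabla U(z)|.
\]
\end{itemize}
\end{ass}

For the results on the spectral gap we also require:
\begin{itemize}
\item[(S)] \emph{Saddle condition:} At every critical point of $U$ outside $M$, the Hessian has a negative eigenvalue.
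\end{itemize}

\begin{rem}\label{rem:gibbs}
Under Assumption~\ref{ass:gibbs} we fix a small $r_0>0$ and the tube $T:=\{\dist(\cdot,M)<r_0\}$. On $T$ the map $\Pi$ is Lipschitz and the Jacobian of $\Psi_1$ is bounded above and below. Moreover,
\begin{equation}\label{eq:radial}
cr\le\partial_rU(x+re)\le Cr\qquad\text{for $x\in M$, unit normals $e$ at $x$, and $0\le r\le r_0$.}
\end{equation}
Outside $T$ we have $U\ge c$, and $\pi_0e^{-C_1U}\le Ce^{-|z|}$ holds everywhere. Laplace's method in the normal slices, here just dominated convergence, shows that the normalizing constant in \eqref{eq:gibbs} is asymptotic to a positive multiple of $\eps^m$. Hence Assumption~\ref{ass:ridge} holds with
\[
p(x,u)\propto\pi_0(x)e^{-u\cdot H(x)u/2},\qquad\rho(x)\propto\pi_0(x)\det H(x)^{-1/2},
\]
and $\mu$ is the limit measure of \cite{Hwang,HRS}. We also obtain
\begin{equation}\label{eq:sqrt}
\sqrt{\pi_\eps(x+\eps u)}\le C\eps^{-m/2}e^{-c|u|^2}\ \ (\eps|u|<r_0),\qquad
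\int_{\R^d\setminus T}\sqrt{\pi_\eps}\le e^{-c/\eps^2},\qquad
\int_{\R^d}\sqrt{\pi_\eps}\le C\eps^{m/2}.
\end{equation}
\end{rem}

We now define the limiting objects. For $\ell\in(0,\infty]$, with the convention $1/\infty=0$, let
\[
\theta_\ell(x):=(2\pi)^{-m/2}\iint\exp\Big(-\frac{|u-u'|^2}{2\ell^2}\Big)\,g\big(p(x,u),p(x,u')\big)\d u\d u'.
\]
For finite $\ell$, the number $a(x,\ell):=\ell^{-m}\theta_\ell(x)/\rho(x)\le1$ is the acceptance rate of the algorithm with step size $\ell$ for the $m$-dimensional target $p(x,\cdot)/\rho(x)$. We use $\ell=\infty$ only under Assumption~\ref{ass:gibbs}. In either case $\theta_\ell$ is locally bounded away from zero and $\theta_\ell\le C\rho$. The form
\[
\cD_\ell(f):=\frac12\int_M\theta_\ell\,|\nabla f|^2\d x\qquad\text{on}\quad W:=\{f\in L^2(\mu)\cap H^1_{\rm loc}(M):\cD_\ell(f)<\infty\}
\]
is therefore closed in $L^2(\mu)$. Its self-adjoint operator is $\cA_\ell=-\frac1{2\rho}\Div(\theta_\ell\nabla\,\cdot\,)$. The relevant time step is
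\[
\delta:=h^2(\eps/h)^m,
\]
which is the squared step size times the order of the acceptance rate.

\begin{theorem}\label{thm:diff}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] Assumption~\ref{ass:ridge}, and $h/\eps\to\ell\in(0,\infty)$;
\item[(b)] Assumption~\ref{ass:gibbs}, $h\to0$ and $h/\eps\to\ell=\infty$.
\end{itemize}
Let $Z_0$ have a law $\nu_\eps\le C\pi_\eps$ that converges weakly to $\nu$. Then $(Z_{\lfloor t/\delta\rfloor})_{t\ge0}$ converges in law, in the Skorokhod space $D([0,\infty);\R^d)$, to the continuous Markov process on $M$ with initial law $\nu$ and semigroup $e^{-t\cA_\ell}$.
\end{theorem}

In case (a) we have $\delta\sim\ell^{2-m}\eps^2$ and $\ell^{2-m}\theta_\ell=\rho\,\ell^2a(\cdot,\ell)$. Thus $Z_{\lfloor t/\eps^2\rfloor}$ converges to the diffusion with generator \eqref{eq:gen}.

Under Assumption~\ref{ass:gibbs} let $\lambda(\ell):=\inf_f\cD_\ell(f)/\Var_\mu(f)$. This is positive because $M$ is compact and connected. Steps of order one lead to a jump process on $NM$ instead. For $h_*\in(0,\infty)$, $w=(x,u)$ and $w'=(x',u')$, put
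\[
J^{h_*}(w,w'):=q_{h_*}(x-x')\,g\big(p(w),p(w')\big),\qquad
\cJ(f):=\frac12\iint\big(f(w)-f(w')\big)^2J^{h_*}(w,w')\d w\d w',
\]
and $\gamma(h_*):=\inf_f\cJ(f)/\Var_p(f)$. The kernel $J^{h_*}$ is integrable by \eqref{eq:g}. Since $p$ is bounded, $J^{h_*}(w,w')\ge c\,p(w)p(w')$, and so $\gamma(h_*)>0$.

\begin{theorem}\label{thm:gap}
Let Assumption~\ref{ass:gibbs} and condition {\rm(S)} hold.
\begin{itemize}
\item[(a)] If $h\to0$ and $h/\eps\to\ell\in(0,\infty]$, then $\gap(\eps,h)\sim\lambda(\ell)\,\eps^mh^{2-m}$.
\item[(b)] If $h\to h_*\in(0,\infty)$, then $\gap(\eps,h)\sim\gamma(h_*)\,\eps^m$.
\item[(c)] For small $\eps$ and all $h>0$, we have $\gap(\eps,h)\le C\min\{h^2,\ \eps^mh^{2-m},\ \eps^mh^{-d}\}$.
\end{itemize}
\end{theorem}

Call step sizes $h_\eps$ \emph{asymptotically optimal} if $\gap(\eps,h_\eps)\sim\sup_h\gap(\eps,h)$.

\begin{theorem}\label{thm:opt}
Let Assumption~\ref{ass:gibbs} and condition {\rm(S)} hold, and let $h_\eps$ be asymptotically optimal. Then \eqref{eq:best} holds, as follows.
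\begin{itemize}
\item[(a)] If $m=1$, then $c_*=\max_{h>0}\gamma(h)$. The step size $h_\eps$ is of order one and the acceptance rate is of order $\eps$.
\item[(b)] If $m=2$, then $c_*=\max\{\lambda(\infty),\sup_{h>0}\gamma(h)\}$. We have $h_\eps/\eps\to\infty$, and the acceptance rate tends to zero.
\item[(c)] If $m\ge3$, then $c_*=\max_{0<\ell<\infty}\ell^{2-m}\lambda(\ell)$. Every limit point of $h_\eps/\eps$ is a maximizer $\ell\in(0,\infty)$. Along the corresponding sequence the acceptance rate tends to $\int a(x,\ell)\,\mu(\mathrm dx)>0$.
\end{itemize}
\end{theorem}

The proofs are in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\begin{rem}
The strategy is as follows. We show that the forms $\delta^{-1}\cE_\eps$ converge to $\cD_\ell$ in a variational sense, and that families of bounded energy are compact near $M$. Bounded functions do not feel the small mass far from $M$, so this suffices for Theorem~\ref{thm:diff}. An approximate eigenfunction, however, could be carried by a set of tiny probability. Excluding this is the additional step in Theorem~\ref{thm:gap}.
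\end{rem}

\subsection{On the saddle condition (S)}

Critical points outside $M$ cannot be avoided. Without them the gradient flow of $U$ would make $\R^d$ homotopy equivalent to the closed manifold $M$, which is impossible.

Some restriction on them is necessary in Theorem~\ref{thm:gap}. Suppose that $U$ has a strict local minimum at $z_0\notin M$, and let $h=\ell\eps$. Let $B$ be a ball around $z_0$ of small radius $r$, and let $B'$ be the concentric ball of radius $r/2$. For a standard normal vector $\xi$,
\[
\cE_\eps(\mathbf 1_B)\le\pi_\eps(B\setminus B')+\pi_\eps(B)\,\mathbb P(h|\xi|>r/2)\le e^{-c/\eps^2}\pi_\eps(B).
\]
Since $\pi_\eps(B)\to0$, the gap is exponentially small. Theorem~\ref{thm:diff} remains valid in this situation.

\subsection{Illustrative scenarios}

\begin{example}\emph{(The conjectured limit in coordinates.)}
Let $M$ be covered by one chart. Suppose that near $M$ the coordinates $(s,y)$ of the point $x(s)+E(s)y$ have the density
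\[
\eps^{-m}\exp\big(A(s)+B(s,y/\eps)\big),\qquad\int e^{A(s)}\d s=1,\quad\int e^{B(s,y)}\d y=1.
\]
This is the curved version of the model in \cite{BRTP}. If $A$ and $B$ are continuous, then Assumption~\ref{ass:ridge} holds with $p=e^{A+B}/\sqrt{\det G}$. With $\sigma^2(s):=\ell^2a(x(s),\ell)$, the generator \eqref{eq:gen} becomes
\[
\frac12e^{-A}\sum_{i,j}\partial_i\big(e^A\sigma^2(G^{-1})_{ij}\,\partial_jf\big).
\]
For $G=I_k$ this is the limit obtained in \cite{BRTP}.
\end{example}

\begin{example}\emph{(Optimal acceptance rates.)}
Take the Metropolis rule, and assume in Theorem~\ref{thm:opt} that $H(x)$ is the identity for all $x$. A step $v$ for a standard normal target is accepted with mean probability $\mathbb P(|N|>|v|/2)$, where $N\sim\mathcal N(0,1)$. Hence
\[
a(x,\ell)=a_m(\ell):=\mathbb P\big(|t_m|>\ell\sqrt m/2\big),
\]
where $t_m$ has Student's distribution with $m$ degrees of freedom. It follows that $\ell^{2-m}\lambda(\ell)$ is a constant multiple of $\ell^2a_m(\ell)$. For $m\ge3$ the optimal acceptance rate therefore depends neither on the shape of $M$ nor on $\pi_0$. For $m=3$, the optimal $\ell=2r$ is given by the unique positive root of
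\[
\operatorname{arccot}r=\frac r{1+r^2}+\frac r{(1+r^2)^2}.
\]
Numerically, $\ell\approx2.43$ and $a_3(\ell)\approx0.126$.
\end{example}

\begin{example}\emph{(The sphere.)}
Let $d\ge2$, $\pi_0=1$ and $U(z)=(|z|^2-1)^2/8$. Then $m=1$ and $H=1$. Conditions (H), (T) and (S) hold, since the only critical point off the unit sphere is a nondegenerate maximum at the origin. The first nonzero eigenvalue of the Laplacian of the sphere is $d-1$, and $a_1(\ell)=\frac2\pi\arctan(2/\ell)$. For the Metropolis rule, Theorem~\ref{thm:gap} gives
\[
\gap(\eps,\ell\eps)\sim\frac{d-1}\pi\,\ell^2\arctan(2/\ell)\,\eps^2,\qquad
\gap(\eps,h)\sim\frac{2(d-1)}\pi\,\eps h\quad(\eps\ll h\ll1).
\]
Tuning $h$ to any fixed positive acceptance rate thus loses a factor of order $1/\eps$ against the optimum.
\end{example}

\subsection{Comments on related results}

The closest work is \cite{BRTP}. For linear $M$ and smooth profiles, it contains the diffusion limit for $h$ of order $\eps$ and a jump process limit for $h$ of order one. The comparison of the time scales $\eps^{-2}$ and $\eps^{-m}$ is due to these authors, and so is the observation that the optimal acceptance rate can vanish. We add curved manifolds, non-smooth targets, the intermediate step sizes and the spectral gap. The last of these turns their comparison into an optimality theorem over all $h$.

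Non-asymptotic bounds for the gap under isoperimetric assumptions are given in \cite{ALPW}; see \cite{Power} for steep potentials. Those of \cite{ALPW} are designed for steps with an acceptance rate bounded below, and they do not identify constants. Eigenvalue asymptotics for a fixed target and $h\to0$ are proved in \cite{DLM}. Concentration at a single point, where a linear preconditioner can help, is treated in \cite{RS}. Samplers that use the manifold explicitly are studied in \cite{AGT,SG}. For stochastic differential equations, limits on an attracting manifold go back to \cite{Katz}.

Apart from the slice decomposition of \cite{HRS}, we borrow the following ideas. Variational convergence of Dirichlet forms is due to Mosco \cite{Mosco}, and it was extended to varying spaces in \cite{KS}. It was brought to optimal scaling by Zanella, B\'edard and Kendall \cite{ZBK}. The compactness argument for difference quotients follows \cite{BBM}. Tightness rests on the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ}.

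We do not treat deterministic starting points in Theorem~\ref{thm:diff}. For $h\ll\eps$ and $h\gg1$ we prove only the upper bound on the gap, which shows that these step sizes are not optimal.

\subsection{Proof of Theorem~\ref{thm:diff}}\label{sec:proof1}

We need three lemmas, which are proved in the appendix. The first computes the flux inside the tube.

\begin{lemma}\label{lem:flux}
Let Assumption~\ref{ass:ridge} hold.
\begin{itemize}
\item[(a)] Let $h\to0$ and $h/\eps\to\ell\in(0,\infty]$. In a chart, substitute
\[
z=x(s)+\eps E(s)y,\qquad z'=x(s+h\xi)+\eps E(s+h\xi)y'.
\]
Then $J_\eps\d z\d z'=(\eps/h)^mI_\eps\d s\d\xi\d y\d y'$, where $I_\eps$ converges locally uniformly to
\[
I:=(2\pi)^{-d/2}\exp\Big(-\frac{\xi\cdot G(s)\xi}2-\frac{|y-y'|^2}{2\ell^2}\Big)\,g\big(p(s,y),p(s,y')\big)\det G(s).
\]
\item[(b)] Let $h\to h_*\in(0,\infty)$, and substitute $z=\Psi_\eps(w)$, $z'=\Psi_\eps(w')$. Then the density of $\eps^{-m}J_\eps\d z\d z'$ with respect to $\d w\d w'$ converges locally uniformly to $J^{h_*}$.
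\end{itemize}
\end{lemma}

The function $I$ is continuous, positive and even in $\xi$. A Gaussian integral in $\xi$ gives, for $f\in H^1_{\rm loc}(M)$,
\begin{equation}\label{eq:moments}
\int I\d\xi\d y\d y'=\theta_\ell\sqrt{\det G},\qquad
\int(\xi\cdot\nabla_sf)^2I\d\xi\d y\d y'=\theta_\ell\,|\nabla f|^2\sqrt{\det G}.
\end{equation}

The second lemma controls the remaining flux. Let $\cB_R$ be the set of pairs $(x+\eps u,\,x'+\eps u')$ with $(x,u),(x',u')\in NM$ such that $|x|,|u|,|u'|\le R$ and $|x-x'|\le Rh$.

\begin{lemma}\label{lem:tail}
Suppose that Assumption~\ref{ass:ridge} holds and $h/\eps\to\ell\in(0,\infty)$, or that Assumption~\ref{ass:gibbs} holds and $h\ge\eps$. Then, for $i\in\{0,2,4\}$ and small $\eps$,
\[
\iint|z-z'|^iJ_\eps\le C\eps^mh^{i-m},\qquad
\lim_{R\to\infty}\limsup_{\eps\to0}\ \frac1{\eps^mh^{i-m}}\iint_{\cB_R^c}|z-z'|^iJ_\eps=0.
\]
In the second case the bounds are uniform in $h\ge\eps$.
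\end{lemma}

For functions $f_\eps$ on $\R^d$ and $f$ on $NM$, we write $f_\eps\to f$ if $f_\eps\circ\Psi_\eps\to f$ in $L^2_{\rm loc}(NM)$. We call $(f_\eps)$ \emph{confined} if
\[
\inf_{\cK\ \mathrm{compact}}\ \limsup_{\eps\to0}\int_{\R^d\setminus\Psi_\eps(\cK)}f_\eps^2\,\pi_\eps=0.
\]
Uniformly bounded families are confined, by \eqref{eq:mass}. If two confined families converge, then their scalar products in $L^2(\pi_\eps)$ converge to the scalar product of the limits in $L^2(p)$.

\begin{lemma}\label{lem:forms}
Under the hypotheses of Theorem~\ref{thm:diff} the following statements hold.
\begin{itemize}
\item[(a)] Let $\|f_\eps\|_{L^2(\pi_\eps)}^2+\delta^{-1}\cE_\eps(f_\eps)$ be bounded. Then along a subsequence $f_\eps\to f$ for some $f\in W$, and $\cD_\ell(f)\le\liminf\delta^{-1}\cE_\eps(f_\eps)$ along this subsequence.
\item[(b)] Every $f\in C_c^\infty(M)$ has a bounded Lipschitz extension $\tilde f$ to $\R^d$ with $\delta^{-1}\cE_\eps(\tilde f)\to\cD_\ell(f)$.
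\item[(c)] The space $C_c^\infty(M)$ is dense in $W$ for the norm $(\|f\|^2_{L^2(\mu)}+\cD_\ell(f))^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Put $\cA_\eps:=(I-P_\eps)/\delta$, $\cR_\eps:=(I+\cA_\eps)^{-1}$ and $\cR:=(I+\cA_\ell)^{-1}$. In the first two steps, $(\varphi_\eps)$ is a uniformly bounded family with $\varphi_\eps\to\varphi$, where $\varphi$ is a function on $M$.

\emph{1. Resolvents:} The operator $\cR_\eps=\delta\sum_{n\ge0}(1+\delta)^{-n-1}P_\eps^n$ is Markovian, so $r_\eps:=\cR_\eps\varphi_\eps$ is uniformly bounded. This function minimizes
\[
Q_\eps(f):=\delta^{-1}\cE_\eps(f)+\|f-\varphi_\eps\|^2_{L^2(\pi_\eps)},
\]
and $Q_\eps(r_\eps)\le Q_\eps(0)\le C$. By Lemma~\ref{lem:forms}(a), every subsequence has a further subsequence along which $r_\eps\to r\in W$. Put $Q(f):=\cD_\ell(f)+\|f-\varphi\|^2_{L^2(\mu)}$. For $f\in C_c^\infty(M)$, parts (a) and (b) of the lemma give
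\[
Q(r)\le\liminf Q_\eps(r_\eps)\le\lim Q_\eps(\tilde f)=Q(f).
\]
By part (c), $r$ is the unique minimizer $\cR\varphi$ of $Q$ on $W$. Hence $\cR_\eps\varphi_\eps\to\cR\varphi$. By iteration the same holds for every polynomial in the resolvent.

\emph{2. Finite-dimensional distributions:} Let $n_\eps\delta\to t\ge0$. The spectrum of $\cA_\eps$ lies in $[0,2/\delta]$, where $|1-\delta\lambda|\le1$. Since $\delta\to0$,
\[
\sup_{0\le\lambda\le2/\delta}\frac{|(1-\delta\lambda)^{n_\eps}-e^{-t\lambda}|}{1+\lambda}\to0.
\]
On $[0,\infty)$ the function $e^{-t\lambda}/(1+\lambda)$ is a uniform limit of polynomials in $1/(1+\lambda)$. The spectral theorem and Step 1 therefore give $P_\eps^{n_\eps}\cR_\eps\varphi_\eps\to e^{-t\cA_\ell}\cR\varphi$.

To remove the resolvent, choose a bounded function $\psi$ on $M$ such that $\|\varphi-\cR\psi\|_{L^2(\mu)}$ is as small as we like. This is possible because $\cR$ is bounded and has dense range. By Step 1,
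\[
\|\varphi_\eps-\cR_\eps(\psi\circ\Pi)\|_{L^2(\pi_\eps)}\to\|\varphi-\cR\psi\|_{L^2(\mu)}.
\]
As $P_\eps$ and $e^{-t\cA_\ell}$ are contractions, we conclude that
\begin{equation}\label{eq:semigroup}
P_\eps^{n_\eps}\varphi_\eps\to e^{-t\cA_\ell}\varphi.
\end{equation}

Now let $0\le t_1<\dots<t_j$ and $\varphi_1,\dots,\varphi_j\in C_b(\R^d)$. Repeated use of \eqref{eq:semigroup} shows that the uniformly bounded functions $f_\eps(z):=\E_z\prod_i\varphi_i(Z_{\lfloor t_i/\delta\rfloor})$ satisfy
\[
f_\eps\to f:=e^{-t_1\cA_\ell}\big(\varphi_1\,e^{-(t_2-t_1)\cA_\ell}(\varphi_2\cdots)\big).
\]
For $f'\in C_b(\R^d)$ we have $\int f'\d\nu_\eps\to\int f'\d\nu$ and $\|f_\eps-f'\|_{L^2(\pi_\eps)}\to\|f-f'\|_{L^2(\mu)}$. The last norm can be made arbitrarily small. Since $\nu_\eps\le C\pi_\eps$ and $\nu\le C\mu$, it follows that $\int f_\eps\d\nu_\eps\to\int f\d\nu$. This identifies the finite-dimensional distributions of any limit.

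\emph{3. Tightness:} Since $\nu_\eps\le C\pi_\eps$, we may assume that the chain is stationary. Fix a time horizon $t_*$ and put $N:=\lceil t_*/\delta\rceil$. Let $b(z):=\E_z[Z_1-z]$, so that $|b|\le h\sqrt d$. Define
\[
\eta_j:=Z_{j+1}-Z_j-b(Z_j),\qquad\hat\eta_j:=Z_j-Z_{j+1}-b(Z_{j+1}).
\]
Then
\[
Z_n-Z_0=\frac12\sum_{j<n}(\eta_j-\hat\eta_j)-\frac12\big(b(Z_n)-b(Z_0)\big).
\]
By reversibility, $(\hat\eta_{N-1},\dots,\hat\eta_0)$ has the same law as $(\eta_0,\dots,\eta_{N-1})$. It is therefore enough to show that the martingales $t\mapsto\sum_{j<\lfloor t/\delta\rfloor}\eta_j$ are $C$-tight, that is, tight with continuous limit points.

We use the following criterion \cite[Theorem VI.4.13]{JS}: square-integrable martingales started at zero are tight if the traces of their predictable quadratic variations are $C$-tight. Here the $j$th increment of the trace is at most $v(Z_j)$, where $v(z):=\E_z|Z_1-z|^2$. Write $v=v_R+v_R'$, where $v_R$ collects the moves with $(z,z')\in\cB_R$.

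For fixed $z$, the points $z'$ with $(z,z')\in\cB_R$ fill a volume of at most $C_Rh^k\eps^m$ and satisfy $|z-z'|\le C_Rh$. Since $q_h\le h^{-d}$, we get $v_R\le C_R\delta$. For the other part, stationarity gives
\[
\E\sum_{j<N}v_R'(Z_j)=N\iint_{\cB_R^c}|z-z'|^2J_\eps,
\]
which is small for large $R$ by Lemma~\ref{lem:tail}. Thus the increment of the trace over $[t,t']\subset[0,t_*]$ is at most $C_R(t'-t+\delta)$, up to an error that does not depend on $t,t'$ and has small mean. This proves its $C$-tightness.

Finally, for $r>0$, Lemma~\ref{lem:tail} with $i=4$ gives
\[
\mathbb P\Big(\max_{j<N}|Z_{j+1}-Z_j|>r\Big)\le CNr^{-4}h^2\delta\to0.
\]
Hence all limit points are continuous. They take values in $M$, because $M$ is closed and their one-dimensional distributions are carried by $M$.
\end{proof}

\begin{rem}
Case (a) extends to position-dependent step sizes $\eps\ell(z)$, where $\ell$ is continuous and bounded above and below by positive constants. The Metropolis--Hastings flux is then
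\[
J_\eps(z,z')=g\big(\pi_\eps(z)q_{\eps\ell(z)}(z'-z),\ \pi_\eps(z')q_{\eps\ell(z')}(z'-z)\big).
\]
Take $h=\eps$ in the substitution of Lemma~\ref{lem:flux}(a). The limit becomes $q_{\ell(x)}(Dx\,\xi+E(y'-y))\,g(p(s,y),p(s,y'))\det G$, which is again positive and even in $\xi$. Moreover, $J_\eps(z,z')\le C\pi_\eps(z)q_{C\eps}(z'-z)$. The proof uses nothing else about the flux, and it gives \eqref{eq:gen} with $\ell=\ell(x)$.
\end{rem}

\subsection{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:opt}}\label{sec:proof2}

The following lemma keeps approximate eigenfunctions near $M$. Its proof is in Section~\ref{sec:downhill}.

\begin{lemma}\label{lem:confine}
Let Assumption~\ref{ass:gibbs} and {\rm(S)} hold, and let $\eps/C_0\le h\le C_0$ for a constant $C_0$. If $\|f_\eps\|^2_{L^2(\pi_\eps)}+\delta^{-1}\cE_\eps(f_\eps)$ is bounded, then $(f_\eps)$ is confined.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
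\emph{1. Part {\rm(a)}:} For smooth $f$ on $M$ we have $\Var_{\pi_\eps}(\tilde f)\to\Var_\mu(f)$. Lemma~\ref{lem:forms}(b) and (c) therefore give $\limsup\delta^{-1}\gap(\eps,h)\le\lambda(\ell)$.

Conversely, choose $f_\eps$ with mean zero, norm one and $\cE_\eps(f_\eps)\le\gap(\eps,h)+o(\delta)$. Pass to a subsequence that realizes the lower limit. By Lemma~\ref{lem:forms}(a) we may assume that $f_\eps\to f\in W$. By Lemma~\ref{lem:confine}, $f$ has mean zero and norm one in $L^2(\mu)$. Hence
\[
\lambda(\ell)\le\cD_\ell(f)\le\liminf\delta^{-1}\gap(\eps,h).
\]

\emph{2. Upper bound in {\rm(b)}:} Write $\gamma:=\gamma(h_*)$. In its definition we may restrict to bounded $f$, by truncation. We may then restrict to compactly supported $f$, by dominated convergence. For such an $f$, let $f_\eps:=f\circ\Psi_\eps^{-1}$ on $\Psi_\eps(\operatorname{supp}f)$ and $f_\eps:=0$ elsewhere. Lemma~\ref{lem:flux}(b) and Lemma~\ref{lem:tail} with $i=0$ give $\eps^{-m}\cE_\eps(f_\eps)\to\cJ(f)$. The variances converge as well, so $\limsup\eps^{-m}\gap(\eps,h)\le\gamma$.

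\emph{3. Lower bound in {\rm(b)}:} Let $\cK_R:=\{(x,u)\in NM:|u|\le R\}$, and let $\cJ_R$ be the form $\cJ$ with both integrals restricted to $\cK_R$. Define the jump rates
\[
\kappa_R(w):=\frac1{p(w)}\int_{\cK_R}J^{h_*}(w,w')\d w',\qquad\kappa:=\lim_{R\to\infty}\kappa_R.
\]
These functions are continuous by \eqref{eq:g}. Testing $\cJ$ with indicators of small balls shows that $\kappa\ge\gamma$ everywhere. We claim that
\begin{equation}\label{eq:kappa}
\liminf_{R\to\infty}\ \min_{\cK_R}\kappa_R\ge\gamma.
\end{equation}
Indeed, let $w_R\in\cK_R$ be minimizers. Along a sequence with $w_R\to\infty$, \eqref{eq:g} bounds $\kappa_R(w_R)$ from below by $c$ times the volume of $\{w'\in\cK_R:p(w')\ge p(w_R)\}$, which tends to infinity. Along a sequence with $w_R\to w$, the lower limit is at least $\kappa_{R'}(w)$ for each $R'$, and hence at least $\kappa(w)$. This proves \eqref{eq:kappa}.

Choose $f_\eps$ as in Step 1, along a subsequence that realizes the lower limit. We may assume that $f_\eps\circ\Psi_\eps=f+r_\eps$ with $r_\eps\rightharpoonup0$ weakly in $L^2_{\rm loc}(NM)$. By Lemma~\ref{lem:confine},
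\[
\int fp=0,\qquad\lim_{R\to\infty}\liminf_{\eps\to0}\int_{\cK_R}r_\eps^2\,p=1-\|f\|^2_{L^2(p)}.
\]
The form $\cJ_R$ is bounded on $L^2(\cK_R)$. It equals $\int_{\cK_R}\kappa_Rr^2p$ minus the form of an integral operator with bounded kernel, and this operator is compact. Lemma~\ref{lem:flux}(b) now yields
\[
\liminf\eps^{-m}\cE_\eps(f_\eps)\ge\liminf\cJ_R(f+r_\eps)\ge\cJ_R(f)+\Big(\min_{\cK_R}\kappa_R\Big)\liminf\int_{\cK_R}r_\eps^2\,p.
\]
Let $R\to\infty$. By \eqref{eq:kappa}, the left-hand side is at least $\cJ(f)+\gamma(1-\|f\|_{L^2(p)}^2)\ge\gamma$.

\emph{4. Part {\rm(c)}:} Fix a bounded Lipschitz function $f$ on $\R^d$ that is not constant on $M$. Its variance under $\pi_\eps$ is bounded below. The inequality $J_\eps(z,z')\le\pi_\eps(z)q_h(z-z')$ gives $\cE_\eps(f)\le Ch^2$. For $h\le\eps$ this implies the second bound, and for $h\ge\eps$ the second bound follows from Lemma~\ref{lem:tail}. Finally, \eqref{eq:g} and \eqref{eq:sqrt} give $\cE_\eps(f)\le Ch^{-d}(\int\sqrt{\pi_\eps})^2\le C\eps^mh^{-d}$.
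\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Every sequence of step sizes has a subsequence along which $h$ and $h/\eps$ converge in $[0,\infty]$. By Theorem~\ref{thm:gap}, along this subsequence
\[
\gap(\eps,h)=\begin{cases}
o(\eps^2)&\text{if }h/\eps\to0,\\
(1+o(1))\,\ell^{2-m}\lambda(\ell)\,\eps^2&\text{if }h/\eps\to\ell\in(0,\infty),\\
(1+o(1))\,\lambda(\infty)\,(\eps/h)^{m-2}\eps^2&\text{if }h/\eps\to\infty,\ h\to0,\\
(1+o(1))\,\gamma(h_*)\,\eps^m&\text{if }h\to h_*\in(0,\infty),\\
o(\eps^m)&\text{if }h\to\infty.
\end{cases}
\]
For $m=1$ the gap is $o(\eps)$ in all cases but the fourth. For $m\ge3$ it is $o(\eps^2)$ in all cases but the second. Apply this to asymptotically optimal step sizes, and compare with the choices $h=h_*$ and $h=\ell\eps$, respectively. This gives $c_*$, shows that the maxima are attained, and locates $h_\eps$ in (a) and (c).

For $m=2$ the second, third and fourth cases are all of order $\eps^2$. If $\ell<\infty$, then $\theta_\ell<\theta_\infty$, and both functions are continuous on the compact set $M$. Hence $\lambda(\ell)<\lambda(\infty)$, and the second case is never optimal. This gives $c_*$ and $h_\eps/\eps\to\infty$.

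It remains to consider the acceptance rates. Lemma~\ref{lem:tail} with $i=0$ gives $\acc(\eps,h)\le C(\eps/h)^m$ for $h\ge\eps$. Together with Lemma~\ref{lem:flux} and \eqref{eq:moments}, it also gives $\acc(\eps,h)\to\ell^{-m}\int\theta_\ell\d x=\int a(x,\ell)\,\mu(\mathrm dx)$ in the second case and $\eps^{-m}\acc(\eps,h)\to\iint J^{h_*}$ in the fourth.
\end{proof}

\appendix
\section{Appendix}

\subsection{Laplace's method for the flux: Proofs of Lemmas~\ref{lem:flux} and~\ref{lem:tail}}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
All estimates below are uniform on compact sets of the new variables. In (a),
\[
\frac{z'-z}h=Dx(s)\xi+\frac\eps hE(s)(y'-y)+O(h+\eps).
\]
The first two terms are orthogonal. Hence $|z'-z|^2/h^2\to\xi\cdot G(s)\xi+|y-y'|^2/\ell^2$. By homogeneity of $g$,
\[
\eps^mg\big(\pi_\eps(z),\pi_\eps(z')\big)=g\big(p_\eps(s,y),p_\eps(s+h\xi,y')\big)\to g\big(p(s,y),p(s,y')\big).
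\]
Moreover, $\d z\d z'=(1+o(1))\,\eps^{2m}h^k\det G(s)\d s\d\xi\d y\d y'$. The powers combine to $h^{-d}\eps^{-m}\eps^{2m}h^k=(\eps/h)^m$.

In (b) we have $q_h(z-z')\to q_{h_*}(x-x')$, $\eps^mg(\pi_\eps(z),\pi_\eps(z'))\to g(p(w),p(w'))$ and $\d z\d z'=(1+o(1))\eps^{2m}\d w\d w'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
\emph{1. Case:} Let $h/\eps\to\ell\in(0,\infty)$. Then $\eps^mh^{i-m}$ is comparable to $h^i$, and the first bound follows from $J_\eps(z,z')\le\pi_\eps(z)q_h(z-z')$. Fix a compact set $\cK\subset NM$ and $R'>0$. If $z\in\Psi_\eps(\cK)$ and $|z'-z|\le R'h$, then $\dist(z',M)$ and $|\Pi z'-\Pi z|$ are $O(\eps)$. Thus $(z,z')\in\cB_R$ for some $R$ that depends only on $\cK$, $R'$ and $\ell$. For a standard normal vector $\xi$,
\[
h^{-i}\iint_{\cB_R^c}|z-z'|^iJ_\eps\le\big(1-\pi_\eps(\Psi_\eps(\cK))\big)\,\E|\xi|^i+\E\big[|\xi|^i;\,|\xi|>R'\big].
\]
By \eqref{eq:mass}, the right-hand side can be made arbitrarily small.

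\emph{2. Case:} Let Assumption~\ref{ass:gibbs} hold and $h\ge\eps$. We use \eqref{eq:g}, \eqref{eq:sqrt} and $|v|^iq_h(v)\le Ch^{i-d}e^{-|v|^2/(4h^2)}$. Pairs with at least one point outside $T$ contribute at most $Ch^{i-d}e^{-c/\eps^2}$. This is $o(\eps^mh^{i-m})$, uniformly in $h\ge\eps$.

If $z=x+\eps u$ and $z'=x'+\eps u'$ lie in $T$, then $|z-z'|\ge c|x-x'|$, because $\Pi$ is Lipschitz on $T$. Therefore
\[
|z-z'|^iJ_\eps\d z\d z'\le C\eps^mh^{i-d}\exp\Big(-c\frac{|x-x'|^2}{h^2}-c|u|^2-c|u'|^2\Big)\d x\d u\d x'\d u'.
\]
A Euclidean ball of radius $r$ meets $M$ in a set of volume at most $Cr^k$. The right-hand side thus has total mass at most $C\eps^mh^{i-d+k}=C\eps^mh^{i-m}$. For $R\ge\max_M|x|$, its mass outside $\cB_R$ is at most $Ce^{-cR^2}\eps^mh^{i-m}$.
\end{proof}

\subsection{Convergence of the forms: Proof of Lemma~\ref{lem:forms}}

\begin{proof}
\emph{1. Compactness:} In a chart, write $f_\eps(s,y)$ for $f_\eps(x(s)+\eps E(s)y)$. These functions are bounded in $L^2_{\rm loc}$. Since $I$ is positive and continuous, Lemma~\ref{lem:flux}(a) shows that
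\[
D_\eps(s,\xi,y,y'):=\frac{f_\eps(s+h\xi,y')-f_\eps(s,y)}h
\]
is bounded in $L^2_{\rm loc}$ as well. Let $\omega(\xi,y')$ be a smooth, compactly supported probability density, and put $\bar f_\eps(s):=\int f_\eps(s+h\xi,y')\,\omega\d\xi\d y'$. For almost every $(s,y)$,
\[
\bar f_\eps(s)-f_\eps(s,y)=h\int D_\eps\,\omega\d\xi\d y',\qquad
\nabla\bar f_\eps(s)=-\int D_\eps\,\nabla_\xi\omega\d\xi\d y'.
\]
The second identity uses $\int\nabla_\xi\omega=0$. Hence $\bar f_\eps$ is bounded in $H^1_{\rm loc}$, and $f_\eps-\bar f_\eps\to0$ in $L^2_{\rm loc}$. Rellich's theorem and a diagonal argument over countably many charts give a subsequence with $f_\eps\to f\in H^1_{\rm loc}(M)$. The bound on the norms implies $f\in L^2(\mu)$.

\emph{2. Lower bound:} The odd part of $D_\eps$ in $\xi$ is
\[
D_\eps^{\rm odd}=\frac{f_\eps(s+h\xi,y')-f_\eps(s-h\xi,y')}{2h}.
\]
Moving the difference quotient onto a test function shows that $D_\eps^{\rm odd}\to\xi\cdot\nabla_sf$ in the sense of distributions, and hence weakly in $L^2_{\rm loc}$. Let $\chi\ge0$ be continuous and compactly supported in the chart, and let $\Omega_R:=\{|\xi|,|y|,|y'|\le R\}$. Since $I$ is even in $\xi$, the even and odd parts of $D_\eps$ are orthogonal with respect to $\chi(s)I$ on $\Omega_R$. Therefore
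\[
\liminf\int_{\Omega_R}\chi D_\eps^2I_\eps\ge\liminf\int_{\Omega_R}\chi(D_\eps^{\rm odd})^2I\ge\int_{\Omega_R}\chi(\xi\cdot\nabla_sf)^2I.
\]
Sum this over finitely many members $\chi$ of a partition of unity on $M$. The sum of the integrals on the left is at most $2\delta^{-1}\cE_\eps(f_\eps)$. Now let $R\to\infty$, exhaust the partition, and use \eqref{eq:moments}. This proves (a).

\emph{3. Upper bound:} For $f\in C_c^\infty(M)$ put $\tilde f(z):=f(\Pi z)\,\zeta(\dist(z,M))$. Here $\zeta$ is a smooth cutoff that equals one near zero and has sufficiently small support. Then $\tilde f$ is bounded and Lipschitz. By Lemma~\ref{lem:tail}, the contribution of $\cB_R^c$ to $\delta^{-1}\cE_\eps(\tilde f)$ is small for large $R$.

On $\cB_R$ we use a finite partition of unity in $x$. In each chart, the pairs in $\cB_R$ correspond to a bounded range of $(\xi,y,y')$. There,
\[
\frac{\tilde f(z')-\tilde f(z)}h=\frac{f(s+h\xi)-f(s)}h\to\xi\cdot\nabla_sf
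\]
uniformly. Lemma~\ref{lem:flux}(a) and \eqref{eq:moments} give $\limsup\delta^{-1}\cE_\eps(\tilde f)\le\cD_\ell(f)$. Together with (a), this proves (b).

\emph{4. Density:} Let $\chi\in C_c^\infty(\R^d)$ equal one near the origin, and let $f\in W$. The function $\chi(x/R)f(x)$ has compact support in $M$, since $M$ is closed. It converges to $f$ in $W$ as $R\to\infty$, because $\theta_\ell\le C\rho$ and the gradient of the cutoff is $O(1/R)$. The weights $\rho$ and $\theta_\ell$ are bounded on compact sets, so mollification in charts completes the proof of (c).
\end{proof}

\subsection{Transport downhill: Proof of Lemma~\ref{lem:confine}}\label{sec:downhill}

\begin{proof}
We prove that for every sufficiently large $K$, for small $\eps$ and for all $f\in L^2(\pi_\eps)$,
\begin{equation}\label{eq:hardy}
\int_{\dist(z,M)>K\eps}f^2\pi_\eps\le\Big(CK^{-m}(h/\eps)^m+C_K\Big)\cE_\eps(f)+Ce^{-cK^2}\int f^2\pi_\eps,
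\end{equation}
where $c$ and $C$ do not depend on $K$. The lemma follows, because $\delta(h/\eps)^m=h^2\le C_0^2$ and $\delta\to0$.

To each $z$ in a set $Y$ we shall assign a set $D(z)$ of target points, with Lebesgue measure $|D(z)|>0$. Averaging $f(z)^2\le2(f(z)-f(z'))^2+2f(z')^2$ over $z'\in D(z)$ gives
\begin{equation}\label{eq:onestep}
\int_Yf^2\pi_\eps\le2\int_Y\int_{D(z)}\big(f(z)-f(z')\big)^2\frac{\pi_\eps(z)}{|D(z)|}\d z'\d z
+2\int f(z')^2\int_{\{z\in Y:\,z'\in D(z)\}}\frac{\pi_\eps(z)}{|D(z)|}\d z\d z'.
\end{equation}

\emph{1. Descent:} We claim that there are $\tau_0\in(0,r_0)$ and $c,C>0$ with the following property. If $\eps$ is small, $0<\tau\le\tau_0$ and $\dist(z,M)\ge\tau$, then
\begin{equation}\label{eq:descent}
D(z):=\big\{z':|z'-z|\le2\tau,\ \pi_\eps(z)\le Ce^{-c\tau^2/\eps^2}\pi_\eps(z')\big\}\quad\text{satisfies}\quad|D(z)|\ge c\tau^d.
\end{equation}

First let $|z|\ge C_1+1$. By (T) and Gronwall's lemma, $|\nabla U(z')-\nabla U(z)|\le|\nabla U(z)|/4$ for $|z'-z|\le2\tau_0$, if $\tau_0$ is small. Consider the ball of radius $\tau/4$ around $z-\tau\nabla U(z)/|\nabla U(z)|$. On it, $U$ is at most $U(z)-\frac7{16}\tau|\nabla U(z)|$, while $\log\pi_0$ differs from $\log\pi_0(z)$ by at most $C\tau|\nabla U(z)|$. Since $|\nabla U(z)|\ge1/C_1$, this ball lies in $D(z)$.

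Now let $|z|\le C_1+1$. There is a point $z_1$ with $|z_1-z|=\tau$ and $U(z_1)\le U(z)-c\tau^2$. For $z\in T$, move towards $\Pi z$ and use \eqref{eq:radial}. The remaining $z$ form a compact set. By (S), it is covered by finitely many open sets, on each of which either $|\nabla U|\ge c$, or $e\cdot\nabla^2U\,e\le-c$ for a fixed unit vector $e$. For small $\tau_0$, the ball of radius $\tau_0$ around $z$ lies in one of these sets. In the first case move against the gradient. In the second, move along $\pm e$, with the sign for which the directional derivative at $z$ is not positive.

If $\beta>0$ is small, then on the half ball $\{z_1+v:|v|\le\beta\tau,\ \nabla U(z_1)\cdot v\le0\}$ we have
\[
U\le U(z_1)+C\beta^2\tau^2\le U(z)-c\tau^2/2.
\]
As $\log\pi_0$ is locally bounded, this proves \eqref{eq:descent}.

From now on let $\tau:=\max\{K\eps,\min\{h,\tau_0\}\}$. For small $\eps$ we have $\tau\le\tau_0$. The ratio $\tau/h$ is bounded above and below by positive constants that depend on $K$ and $C_0$.

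\emph{2. Points far from $M$:} Apply \eqref{eq:onestep} to $Y=\{\dist(\cdot,M)\ge\tau\}$ with the sets \eqref{eq:descent}. For large $K$ and $z'\in D(z)$ we have $\pi_\eps(z)\le\pi_\eps(z')$. Then \eqref{eq:g} gives $J_\eps(z,z')\ge c_K\tau^{-d}\pi_\eps(z)$, so the first term is at most $C_K\cE_\eps(f)$. In the second term, $z$ ranges over a subset of the ball of radius $2\tau$ around $z'$. The inner integral is therefore at most $Ce^{-cK^2}\pi_\eps(z')$.

\emph{3. Points in the tube:} Let $Y=\{K\eps<\dist(\cdot,M)<\tau\}$. This set is empty unless $\tau=\min\{h,\tau_0\}$, in which case $ch\le\tau\le h$. We move its mass along the normal slices into a thinner tube, taking
\[
D(z):=\big\{x'+v':(x',v')\in NM,\ |x'-\Pi z|\le\tau,\ |v'|\le\beta K\eps\big\}.
\]
By \eqref{eq:radial}, we can fix $\beta\in(0,1)$, independently of $K$, so that $U(z')\le U(z)/2$ for $z'\in D(z)$. Then
\[
|z-z'|\le3h,\qquad|D(z)|\ge c\tau^k(K\eps)^m,\qquad\pi_\eps(z)\le Ce^{-c\dist(z,M)^2/\eps^2}\pi_\eps(z').
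\]
For large $K$ it follows that $J_\eps(z,z')\ge ch^{-d}\pi_\eps(z)$. The first term in \eqref{eq:onestep} is thus at most
\[
\frac{Ch^d}{\tau^k(K\eps)^m}\,\cE_\eps(f)\le CK^{-m}(h/\eps)^m\cE_\eps(f).
\]
In the second term, $z=x+\eps u$ with $|x-\Pi z'|\le\tau$ and $|u|>K$. The inner integral is at most
\[
C\,\frac{\tau^k\eps^m}{\tau^k(K\eps)^m}\,\pi_\eps(z')\int_{|u|>K}e^{-c|u|^2}\d u\le Ce^{-cK^2}\pi_\eps(z').
\]
Adding the estimates of Steps 2 and 3 gives \eqref{eq:hardy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power and A.~Q.~Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{AGT} K.~X.~Au, M.~M.~Graham and A.~H.~Thiery. Manifold lifting: scaling Markov chain Monte Carlo to the vanishing noise regime. \emph{J. R. Stat. Soc. Ser. B} 85 (2023).

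\bibitem{BRTP} A.~Beskos, G.~Roberts, A.~Thiery and N.~Pillai. Asymptotic analysis of the random walk Metropolis algorithm on ridged densities. \emph{Ann. Appl. Probab.} 28 (2018), 2966--3001.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{DLM} P.~Diaconis, G.~Lebeau and L.~Michel. Geometric analysis for the Metropolis algorithm on Lipschitz domains. \emph{Invent. Math.} 185 (2011), 239--281.

\bibitem{HRS} M.~Hasenpflug, D.~Rudolf and B.~Sprungk. Wasserstein convergence rates of increasingly concentrating probability measures. \emph{Ann. Appl. Probab.} 34 (2024). arXiv:2207.08551.

\bibitem{Hwang} C.-R.~Hwang. Laplace's method revisited: weak convergence of probability measures. \emph{Ann. Probab.} 8 (1980), 1177--1182.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

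\bibitem{Katz} G.~S.~Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Ann. Probab.} 19 (1991), 1587--1628.

\bibitem{KS} K.~Kuwae and T.~Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Mosco} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123 (1994), 368--421.

\bibitem{Power} S.~Power. Robustness of random-walk Metropolis for steep potentials. arXiv:2608.20279, 2026.

\bibitem{RGG} G.~O.~Roberts, A.~Gelman and W.~R.~Gilks. Weak convergence and optimal scaling of random walk Metropolis algorithms. \emph{Ann. Appl. Probab.} 7 (1997), 110--120.

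\bibitem{RS} D.~Rudolf and B.~Sprungk. Robust random walk-like Metropolis--Hastings algorithms for concentrating posteriors. Preprint, 2022.

\bibitem{SG} N.~Shkeir and T.~Grafke. Optimal scaling and curvature correction for constrained MCMC on spheres. arXiv:2610.17946, 2026.

\bibitem{Weyl} H.~Weyl. On the volume of tubes. \emph{Amer. J. Math.} 61 (1939), 461--472.

\bibitem{ZBK} G.~Zanella, M.~B\'edard and W.~S.~Kendall. A Dirichlet form approach to MCMC optimal scaling. \emph{Stochastic Process. Appl.} 127 (2017), 4053--4082.

\end{thebibliography}

\end{document}
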